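\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\tr}{tr}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{An elementary proof of the Parisi formula\\ for vector spins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Panchenko's formula for the free energy of the mixed even $p$-spin models with vector spins, and of his lower bound under a constraint on the self-overlap. A weak Gaussian external field, averaged out in many steps, makes the overlaps concentrate, and adding a single spin then produces the Parisi functional. The tools are Gaussian integration by parts, convexity and the orthogonality of martingale increments.
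\end{abstract}

\section{Introduction}

Panchenko \cite{Pvec} extended the Parisi formula \cite{Parisi, Guerra, TPF} to the mixed even $p$-spin models whose spins are vectors with an arbitrary compactly supported distribution. The purpose of this paper is to prove his theorem from first principles. The upper bound is obtained in the usual way, by Guerra's interpolation. For the lower bound, we expose the system to a weak Gaussian field and average this field out by the same recursion that defines the Parisi functional. Two integrations by parts show that the overlap is then almost deterministic at most steps of the recursion. Its values form the order parameter, and no other information about the Gibbs measure is needed.

We first set up the model. Let $\mu$ be a probability measure on $\Reals^\kappa$, $\kappa\geq 1$, whose support $\Omega$ is compact. We view a configuration $\sigma\in\Omega^N$ as a $\kappa\times N$ matrix with columns $\sigma_i=(\sigma_i(k))_{k\leq\kappa}$. For matrices or vectors of equal size we write $A\cdot B=\tr(AB^T)$ and $|A|^2=A\cdot A$, and inequalities between symmetric matrices refer to the positive semidefinite order. The overlap of two $\kappa\times N$ matrices is
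\[
R(\sigma,\sigma')=\frac1N\,\sigma\sigma'^T\in\Reals^{\kappa\times\kappa}.
\]
Given numbers $\beta_p(k)\geq 0$ and independent standard Gaussian variables $g_{i_1,\ldots,i_p}$, let
\begin{equation}
H_N(\sigma)=\sum_{p\geq 2}\frac{1}{N^{(p-1)/2}}\sum_{i_1,\ldots,i_p\leq N} g_{i_1,\ldots,i_p}\sum_{k\leq\kappa}\beta_p(k)\,\sigma_{i_1}(k)\cdots\sigma_{i_p}(k).
\label{HN}
\end{equation}
The model is called even if $\beta_p(k)=0$ whenever $p$ is odd. For a $\kappa\times\kappa$ matrix $A$, set
\[
\xi(A)=\sum_{p\geq 2}\sum_{k,k'\leq\kappa}\beta_p(k)\beta_p(k')\,A_{k,k'}^{\,p},
\qquad
\theta(A)=A\cdot\nabla\xi(A)-\xi(A),
\]
so that $\e H_N(\sigma)H_N(\sigma')=N\xi(R(\sigma,\sigma'))$. For these series to make sense we assume that $\sum_p p\,\beta_p(k)^2c_k^{2p}<\infty$ for each $k$, where $c_k=\max_{\tau\in\Omega}|\tau(k)|$. The series for $\xi$, $\nabla\xi$ and $\theta$ then converge uniformly on the box $\{A: |A_{k,k'}|\leq c_kc_{k'}\}$, which contains every matrix at which they will be evaluated. The free energy of a set $S\subseteq\Omega^N$ is
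\[
F_N(S)=\frac1N\,\e\log\int_S\exp H_N(\sigma)\,d\mu^{\otimes N}(\sigma),
\]
and we are interested in the limit of $F_N=F_N(\Omega^N)$.

\medskip
\noindent
\textbf{Example.} Suppose that only the term $p=2$ is present and that $\beta_2(k)$ does not depend on $k$. Taking $\mu$ uniform on $\{-1,+1\}$, on an orthonormal basis of $\Reals^\kappa$, or on the unit sphere of $\Reals^3$ gives the Sherrington--Kirkpatrick model, the Potts spin glass, or the Heisenberg spin glass.

\medskip
Every self-overlap $R(\sigma,\sigma)$ lies in the compact set $\DD=\mathrm{conv}\{\tau\tau^T:\tau\in\Omega\}$. For $D\in\DD$ and $r\geq 1$, consider numbers and symmetric $\kappa\times\kappa$ matrices
\begin{equation}
0=x_{-1}\leq x_0\leq\cdots\leq x_r=1,
\qquad
0=\gamma_0\leq\gamma_1\leq\cdots\leq\gamma_r=D.
\label{xgamma}
\end{equation}
By the Schur product theorem, the entrywise powers of $\gamma_j$ are non-decreasing in $j$, and hence so are $\nabla\xi(\gamma_j)$ and $\theta(\gamma_j)$. Let $z_1,\ldots,z_r$ be independent centered Gaussian vectors in $\Reals^\kappa$, where $z_j$ has covariance $\nabla\xi(\gamma_j)-\nabla\xi(\gamma_{j-1})$. For a symmetric matrix $\lambda$, start from
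\[
X_r=\log\int_\Omega\exp\Bigl(\tau\cdot\sum_{j=1}^r z_j+\lambda\cdot\tau\tau^T\Bigr)\,d\mu(\tau)
\]
and apply the recursion
\begin{equation}
X_j=\frac{1}{x_j}\log\e_j\exp x_jX_{j+1},\qquad 0\leq j\leq r-1.
\label{rec}
\end{equation}
Here $\e_j$ integrates out $z_{j+1}$, and $X_j=\e_jX_{j+1}$ when $x_j=0$. Put
\[
\Phi(\lambda,x,\gamma)=X_0,
\qquad
\Theta(x,\gamma)=\frac12\sum_{j=0}^{r-1}x_j\bigl(\theta(\gamma_{j+1})-\theta(\gamma_j)\bigr).
\]
The Parisi functional and its infimum, which may be $-\infty$, are
\[
\PP(\lambda,D,r,x,\gamma)=\Phi(\lambda,x,\gamma)-\lambda\cdot D-\Theta(x,\gamma),
\qquad
\PP(D)=\inf_{\lambda,r,x,\gamma}\PP(\lambda,D,r,x,\gamma).
\]
This is the functional of \cite{Pvec}, where the linear form $\lambda\cdot D$ is written in terms of the entries of $D$ on and above the diagonal. The sequences (\ref{xgamma}) define a step path $\pi$, equal to $0$ at $0$ and to $\gamma_j$ on $(x_{j-1},x_j]$. As we check in Section \ref{SecRec}, for fixed $\lambda$ and $D$ the functional is a uniformly continuous function of $\pi$ in $L^1$. It therefore has an extension $\PP(\lambda,D,\pi)$ to the set $\Pi_D$ of left-continuous non-decreasing paths on $[0,1]$ with $\pi(0)=0$ and $\pi(1)=D$. We will prove the two main results of \cite{Pvec}.

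\begin{theorem}\label{ThFE}
For every even model,
\begin{equation}
\lim_{N\to\infty}F_N=\sup_{D\in\DD}\,\inf_{\lambda,r,x,\gamma}\PP(\lambda,D,r,x,\gamma)
=\sup_{D\in\DD}\,\inf_{\lambda,\pi\in\Pi_D}\PP(\lambda,D,\pi).
\label{main}
\end{equation}
\end{theorem}

The lower bound holds separately for each value of the self-overlap, and odd interactions are allowed in it. Let $\Sigma_\eps(D)=\{\sigma\in\Omega^N: |R(\sigma,\sigma)-D|<\eps\}$.

\begin{theorem}\label{ThLow}
For every model, even or not, every $D\in\DD$ and every $\eps>0$,
\[
\liminf_{N\to\infty}F_N\bigl(\Sigma_\eps(D)\bigr)\geq\PP(D).
\]
\end{theorem}

The proof of Theorem \ref{ThLow} in \cite{Pvec} is based on the cavity scheme of Aizenman, Sims and Starr \cite{ASS}. The limiting overlap array is identified by means of a matrix form of the Ghirlanda--Guerra identities \cite{GG}, the ultrametricity theorem \cite{PUltra}, synchronization \cite{PMS, PPotts} and the Ruelle probability cascades. The constraint on the self-overlap requires, in addition, a deformation of the spins and a large deviation estimate for a growing number of cavity coordinates. H.-B.~Chen \cite{Chen1, Chen2} showed how to avoid the constraint by adding a self-overlap correction to the Hamiltonian and removing it afterwards through a Hamilton--Jacobi equation; see also \cite{CM}. These arguments still rest on ultrametricity. A different approach was recently opened by Aronow and Lopatto \cite{AL} for the Sherrington--Kirkpatrick model, and developed by Ho \cite{Ho}, Boursier and Mourrat \cite{BM}, and Chen, Ho and Issa \cite{CHI}. There the overlap is shown to concentrate along the diffusion attached to a Parisi equation in dimension $\kappa N$, using the Brascamp--Lieb inequality and a group of symmetries acting transitively on the configurations. For vector spins this calls for a reduction to finitely many spin values with a fixed empirical measure. The result of \cite{CHI} covers non-convex models, which we do not attempt. It describes the corrected free energy through viscosity solutions of infinite-dimensional Hamilton--Jacobi equations, and more work is needed to pass from it to (\ref{main}).

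The proof below uses neither ultrametricity, synchronization and cascades, nor partial differential equations, stochastic calculus and symmetries of the configuration space. It does borrow several ideas. Interpolating directly in the recursion (\ref{rec}) goes back to Guerra \cite{Guerra} and Talagrand \cite{TPF}, and our upper bound is the one in \cite[Section 15.7]{SG2} and \cite{Pvec}. Adding a hierarchical external field, with the aim of making the overlap a function of the level, is due to Mourrat \cite{M1, M2}. The martingale of conditional means of $\sigma$ is central in \cite{AL, Ho, BM, CHI}; see in particular \cite{Ho} for the control of overlap fluctuations by a Hessian and for the averaging of martingale increments over the levels. A recursion with many equally spaced exponents, perturbed at prescribed levels, is used in \cite{OAI} to make multi-overlaps concentrate in diluted models. Deducing self-averaging from convexity in a perturbation parameter is classical \cite{GG}, and was applied to the self-overlap in \cite{M2, Chen1}.

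Two points account for the brevity of the argument. First, by the identity (\ref{key}) below, the overlap at a given level can be read off from the energies of the field at two consecutive levels. Ordinary self-averaging of these energies is therefore enough, and it holds for any $\mu$. Second, we replace the constraint on the self-overlap by a quadratic penalty. A new spin feels only the tangent plane of the penalty, whose slope supplies the multiplier $\lambda$. Thus one cavity spin suffices, and no large deviation estimate is needed.

Section \ref{SecRec} contains the calculus for the recursion (\ref{rec}), and Section \ref{SecUp} the upper bound. The cavity step is set up in Section \ref{SecCav1} and completed in Section \ref{SecCav2}. Between them, in Section \ref{SecConc}, we prove the concentration of overlaps that it requires.

\section{Gaussian calculus for the Parisi recursion}\label{SecRec}

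\noindent
\textbf{Remark.} We write $L$ for constants that depend only on $\kappa$, $\mu$ and $(\beta_p(k))$, and $K$ for constants that may also depend on $r$. Their values may differ from one occurrence to the next. They never depend on $N$, $D$, $\lambda$, or the parameters $t$ and $u$ introduced below.

\medskip
Fix a sequence $x$ as in (\ref{xgamma}), and let $w_j=x_j-x_{j-1}$ for $0\leq j\leq r$. Let $\nu$ be a finite non-zero measure on a measurable space $S$, and let $g=(g_1,\ldots,g_r)$ consist of independent finite-dimensional standard Gaussian vectors. We say that the coordinates of $g_j$ are at \emph{level} $j$. By a \emph{Hamiltonian} we mean a function
\[
H(\sigma)=U(\sigma)+G(\sigma),\qquad G(\sigma)=\sum_{j=1}^r g_j\cdot f_j(\sigma),
\]
where $U$ and $f_j$ are non-random, bounded and measurable on $S$. Its \emph{covariances} are
\[
C_j(\sigma,\sigma')=\sum_{i=1}^{j}f_i(\sigma)\cdot f_i(\sigma'),\qquad 1\leq j\leq r.
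\]
Start from $X_r=\log\int e^{H}d\nu$, apply (\ref{rec}) with $\e_j$ integrating out $g_{j+1}$, and write $\Psi(H)=X_0$. Clearly, $X_0$ is monotone in $X_r$. Call Hamiltonians independent if they involve disjoint sets of Gaussian coordinates. If $H(\sigma)$ and $H'(\tau)$ are independent, then on the product space
\begin{equation}
\Psi(H+H')=\Psi(H)+\Psi(H'),
\label{add}
\end{equation}
because every step of the recursion factorizes.

We denote by $\la\,\cdot\,\ra$ the expectation under the law of $(g,\sigma)$ whose density, relative to the product of the Gaussian measure and $\nu$, is
\begin{equation}
e^{H(\sigma)-X_r}\prod_{j=0}^{r-1}e^{x_j(X_{j+1}-X_j)}=\exp\Bigl(H(\sigma)-\sum_{j=0}^r w_jX_j\Bigr).
\label{density}
\end{equation}
Under this law, $g_{j+1}$ has conditional density $e^{x_j(X_{j+1}-X_j)}$ given $g_1,\ldots,g_j$, and $\sigma$ has the Gibbs distribution given $g$. Note that $\la\,\cdot\,\ra$ averages over $g$ as well as $\sigma$. Let $\la\,\cdot\,\ra_j$ be the conditional expectation given $g_1,\ldots,g_j$. Let $\sigma^j$ be a replica at level $j$: conditionally on $g_1,\ldots,g_j$, it has the same law as $\sigma$ and is independent of $(g,\sigma)$. The functions $X_j$ are smooth and grow at most linearly in $g$, and their derivatives grow at most polynomially. This justifies all the differentiations and integrations by parts below.

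\begin{lemma}\label{LemDer}
Let $V$ be a Hamiltonian, not necessarily independent of $H$, and let $X_j(s)$ be computed from $H+sV$. Then $X_j'(0)=\la V\ra_j$. If $x_0>0$, then also
\begin{equation}
X_j(s)-X_j(0)\geq\frac{1}{x_0}\log\bigl\la e^{x_0sV}\bigr\ra_j
\quad\mbox{and}\quad
X_j''(0)\geq x_0\bigl\la(V-\la V\ra_j)^2\bigr\ra_j.
\label{convex}
\end{equation}
\end{lemma}
\begin{proof}
Let $\delta_j=X_j(s)-X_j(0)$ for $j\leq r$, and $\delta_{r+1}=sV$. The definitions give
\[
\delta_j=\frac{1}{x_j}\log\bigl\la e^{x_j\delta_{j+1}}\bigr\ra_j,\qquad 0\leq j\leq r,
\]
read as $\delta_j=\la\delta_{j+1}\ra_j$ if $x_j=0$. Differentiating at $s=0$ and iterating proves the first claim. Since $x_j\geq x_0$, Jensen's inequality gives $e^{x_0\delta_j}\geq\la e^{x_0\delta_{j+1}}\ra_j$, and iterating proves the first inequality in (\ref{convex}). Its two sides agree to first order at $s=0$, so the second inequality follows by comparing second derivatives.
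\end{proof}

\begin{lemma}\label{LemIBP}
Let $1\leq j\leq r$. For every bounded measurable $\phi=\phi(g_1,\ldots,g_{j-1},\sigma)$,
\begin{equation}
\la\phi\,g_j\ra=\Bigl\la\phi\,\Bigl(f_j(\sigma)-\sum_{i=j}^r w_i\la f_j\ra_i\Bigr)\Bigr\ra.
\label{IBP}
\end{equation}
If $x_0>0$ then, for every vector $v$ of the same dimension as $g_j$,
\begin{equation}
\Bigl\la\bigl(v\cdot(f_j(\sigma)-\la f_j\ra_j)\bigr)^2\Bigr\ra_{j-1}\leq\frac{|v|^2}{x_0^2}.
\label{pin}
\end{equation}
\end{lemma}
\begin{proof}
For $i<j$, the function $X_i$ does not depend on $g_j$. For $i\geq j$, shifting $g_j$ by $sv$ has the same effect on $X_i$ as adding $s\,v\cdot f_j$ to $H$, so $\nabla_{g_j}X_i=\la f_j\ra_i$ by Lemma \ref{LemDer}. Gaussian integration by parts in $g_j$ against the density (\ref{density}) now gives (\ref{IBP}).

Given $g_1,\ldots,g_{j-1}$, the Lebesgue density of $g_j$ is proportional to $e^{-\Lambda}$, where $\Lambda=|g_j|^2/2-x_{j-1}X_j$. Write $\partial_v$ for the derivative in $g_j$ in the direction $v$. Integrating by parts,
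\[
0\leq\bigl\la(\partial_v\Lambda)^2\bigr\ra_{j-1}=\bigl\la\partial_v^2\Lambda\bigr\ra_{j-1}=|v|^2-x_{j-1}\bigl\la\partial_v^2X_j\bigr\ra_{j-1}.
\]
To obtain (\ref{pin}), bound $\partial_v^2X_j$ from below by (\ref{convex}) with $V=v\cdot f_j$, and use $x_{j-1}\geq x_0$.
\end{proof}

When all the exponents equal one, (\ref{pin}) is a familiar covariance bound from stochastic localization \cite{Eldan}. The next lemma is Guerra's interpolation formula.

\begin{lemma}\label{LemInt}
Let $h$, $H^0=U^0+G^0$ and $H^1=U^1+G^1$ be independent Hamiltonians on $S$. Put $\dot U=U^1-U^0$, $\dot C_j=C_j^1-C_j^0$ and
\[
\varphi(t)=\Psi\bigl(h+(1-t)U^0+tU^1+\sqrt{1-t}\,G^0+\sqrt t\,G^1\bigr).
\]
Then, for $0<t<1$ and the average $\la\,\cdot\,\ra$ associated with this Hamiltonian,
\begin{equation}
\varphi'(t)=\Bigl\la\dot U(\sigma)+\frac12\dot C_r(\sigma,\sigma)-\frac12\sum_{j=1}^r w_j\dot C_j(\sigma,\sigma^j)\Bigr\ra.
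\label{interp}
\end{equation}
In particular, for $0\leq t\leq 1$,
\begin{equation}
|\varphi(t)-\varphi(0)|\leq\sup|\dot U|+\max_{j}\,\sup|\dot C_j|.
\label{compare}
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{LemDer} and the chain rule, $\varphi'(t)=\la\dot U+G^1/(2\sqrt t)-G^0/(2\sqrt{1-t})\ra$. Applying (\ref{IBP}) with the coordinates of $f_j^1(\sigma)$ in the role of $\phi$, we get
\[
\frac{\la G^1\ra}{\sqrt t}=\sum_{j=1}^r\Bigl\la|f^1_j(\sigma)|^2-\sum_{i=j}^r w_i\,f_j^1(\sigma)\cdot f_j^1(\sigma^i)\Bigr\ra
=\Bigl\la C_r^1(\sigma,\sigma)-\sum_{i=1}^r w_iC_i^1(\sigma,\sigma^i)\Bigr\ra.
\]
The term with $G^0$ is computed in the same way.
\end{proof}

Both parts of the Parisi functional are values of $\Psi$. Place $z_j$ and a standard Gaussian variable $y_j$ at level $j$, and let
\begin{equation}
Z(\tau)=\tau\cdot\sum_{j=1}^r z_j,
\qquad
Y=\sum_{j=1}^r\bigl(\theta(\gamma_j)-\theta(\gamma_{j-1})\bigr)^{1/2}y_j.
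\label{ZY}
\end{equation}
We regard $Z$ as a Hamiltonian on $(\Omega,\mu)$ and $Y$ as a Hamiltonian on a one-point probability space. Their covariances are $\nabla\xi(\gamma_j)\cdot\tau\tau'^T$ and $\theta(\gamma_j)$. By definition, $\Psi(Z+\lambda\cdot\tau\tau^T)=\Phi(\lambda,x,\gamma)$. The formula $\e e^{ay_j}=e^{a^2/2}$ and summation by parts give
\begin{equation}
\Psi(aY)=a^2\,\Theta(x,\gamma),
\qquad
\Theta(x,\gamma)=\frac12\theta(\gamma_r)-\frac12\sum_{j=1}^r w_j\theta(\gamma_j).
\label{PsiY}
\end{equation}

We use this to make two routine reductions. First, delete the terms with $p>n$ from (\ref{HN}), and let $\xi_n,\theta_n$ correspond to the truncated model. By Jensen's inequality, $F_N(S)$ changes by at most $\sup|\xi-\xi_n|$, the supremum being over the box from the Introduction. By (\ref{compare}) applied to $Z$, and by (\ref{PsiY}), the Parisi functional changes by at most $L\sup|\nabla\xi-\nabla\xi_n|+\sup|\theta-\theta_n|$, whatever its arguments. These bounds vanish as $n\to\infty$, so \emph{we assume from now on that $\xi$ is a polynomial}. Then $H_N$ is a Hamiltonian in the above sense, and we place its Gaussian variables at level $1$ unless stated otherwise.

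Second, let $\gamma$ and $\tilde\gamma$ be two sequences as in (\ref{xgamma}), possibly with different endpoints in $\DD$. By (\ref{interp}) and (\ref{PsiY}),
\begin{equation}
|\Phi(\lambda,x,\gamma)-\Phi(\lambda,x,\tilde\gamma)|+|\Theta(x,\gamma)-\Theta(x,\tilde\gamma)|
\leq L|\gamma_r-\tilde\gamma_r|+L\sum_{j=1}^r w_j|\gamma_j-\tilde\gamma_j|.
\label{lip}
\end{equation}
Inserting a point between $x_{j-1}$ and $x_j$ and repeating $\gamma_j$ changes neither the path nor the functional, so any two step paths can be written with the same $x$. Hence, for fixed $D$, (\ref{lip}) says that the functional is Lipschitz in $\pi\in L^1$. The step paths with $x_{r-1}<1$ belong to $\Pi_D$. They are dense among all step paths, and also in $\Pi_D$, since the choice $x_j=j/r$, $\gamma_j=\pi(j/r)$ approximates $\pi$ to within $\tr(D)/r$. This justifies the extension to $\Pi_D$ and proves the second equality in (\ref{main}).

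Finally, for a finite measure $\nu$ on $\Omega^N$ let $Z_N(\nu)=\int e^{H_N}d\nu$ and $F_N(\nu)=N^{-1}\e\log Z_N(\nu)$, with $F_N(0)=-\infty$.

\begin{lemma}\label{LemFrac}
For $0<a\leq 1$,
\begin{equation}
F_N(\nu)\leq\frac{1}{aN}\log\e Z_N(\nu)^a\leq F_N(\nu)+La.
\label{frac}
\end{equation}
If $\nu\leq\nu_1+\cdots+\nu_n$, then $F_N(\nu)\leq\max_{i\leq n}F_N(\nu_i)+(L+\log n)/\sqrt N$.
\end{lemma}
\begin{proof}
The first inequality in (\ref{frac}) is Jensen's. For the second, take $r=2$, $x_0=0$ and $x_1=a$. Then $\Psi(H_N)$ equals $\e\log Z_N(\nu)$ if $H_N$ is placed at level $1$, and $a^{-1}\log\e Z_N(\nu)^a$ if it is placed at level $2$. Only $C_1$ differs between the two cases, and $w_1=a$, so (\ref{interp}) bounds the difference by $LaN$. The last claim follows from $Z_N(\nu)^a\leq\sum_i Z_N(\nu_i)^a$ and (\ref{frac}) with $a=N^{-1/2}$.
\end{proof}

\section{Upper bound by Guerra's method}\label{SecUp}

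For a polynomial $f$ on $\Reals^{\kappa\times\kappa}$, we denote its tangent plane at $A$ by
\[
\ell_f(A,B)=f(A)+\nabla f(A)\cdot(B-A).
\]
Thus $\ell_\xi(A,B)=\nabla\xi(A)\cdot B-\theta(A)$. In an even model $\xi$ is convex, so $\xi(B)\geq\ell_\xi(A,B)$. Evenness is used only in this section.

\begin{lemma}\label{LemUp}
For every even model, $\limsup_{N\to\infty}F_N\leq\sup_{D\in\DD}\PP(D)$.
\end{lemma}
\begin{proof}
Fix $D,\lambda,r,x,\gamma$ and $\eps>0$. We claim that
\begin{equation}
F_N\bigl(\Sigma_\eps(D)\bigr)\leq\PP(\lambda,D,r,x,\gamma)+(L+|\lambda|)\eps.
\label{guerra}
\end{equation}
Let $\nu$ be the restriction of $\mu^{\otimes N}$ to $\Sigma_\eps(D)$, which we may assume to be non-zero. Apply Lemma \ref{LemInt} with $h=0$, $H^0=\sum_{i\leq N}Z^{(i)}(\sigma_i)$ and $H^1=H_N+\sqrt N\,Y$, where the $Z^{(i)}$ are independent copies of $Z$. Writing $R=R(\sigma,\sigma')$, we have
\[
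\dot C_j(\sigma,\sigma')=N\bigl(\xi(R)-\ell_\xi(\gamma_j,R)\bigr)\geq 0.
\]
Moreover, $\dot C_r(\sigma,\sigma)\leq LN\eps$ on $\Sigma_\eps(D)$, because $\gamma_r=D$. Therefore $\varphi(1)\leq\varphi(0)+LN\eps$. By (\ref{add}), (\ref{PsiY}) and (\ref{frac}),
\[
\varphi(1)\geq NF_N\bigl(\Sigma_\eps(D)\bigr)+N\Theta(x,\gamma).
\]
To bound $\varphi(0)$, add to $H^0$ the quantity $\sum_{i\leq N}\lambda\cdot(\sigma_i\sigma_i^T-D)+N|\lambda|\eps$, which is non-negative on $\Sigma_\eps(D)$, and then extend the integral to $\Omega^N$. By (\ref{add}),
\[
\varphi(0)\leq N\bigl(\Phi(\lambda,x,\gamma)-\lambda\cdot D+|\lambda|\eps\bigr),
\]
and (\ref{guerra}) follows.

Now let $b>\sup_D\PP(D)$. By (\ref{guerra}), for each $D\in\DD$ there is $\eps(D)>0$ such that $F_N(\Sigma_{\eps(D)}(D))\leq b$ for all $N$. Finitely many of the open balls with centers $D$ and radii $\eps(D)$ cover $\DD$, so Lemma \ref{LemFrac} gives $\limsup_N F_N\leq b$.
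\end{proof}

\section{The cavity step, part 1}\label{SecCav1}

Since $F_N\geq F_N(\Sigma_\eps(D))$, it remains to prove Theorem \ref{ThLow}. Fix $D\in\DD$ with $\PP(D)>-\infty$ and an integer $r\geq 2$. Define a penalty and a penalized measure by
\[
q(A)=r^2|A-D|^2,
\qquad
d\nu_N(\sigma)=e^{-Nq(R(\sigma,\sigma))}\,d\mu^{\otimes N}(\sigma).
\]
We will show that
\begin{equation}
\liminf_{N\to\infty}F_N(\nu_N)\geq\PP(D)-\frac{L}{\sqrt r}.
\label{goal}
\end{equation}
This is enough. Indeed, $\nu_N\leq\mathbf{1}_{\Sigma_\eps(D)}\,\mu^{\otimes N}+e^{-Nr^2\eps^2}\mu^{\otimes N}$, and $F_N\leq L$ by Jensen's inequality. So (\ref{goal}) and Lemma \ref{LemFrac} give
\[
\PP(D)-\frac{L}{\sqrt r}\leq\max\Bigl(\liminf_{N\to\infty}F_N\bigl(\Sigma_\eps(D)\bigr),\ L-r^2\eps^2\Bigr),
\]
and Theorem \ref{ThLow} follows on letting $r\to\infty$.

From now on the reference measure is always a power of $\mu$, and the exponents are equally spaced:
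\[
x_j=\frac{j+1}{r}\ \mbox{ for }0\leq j\leq r-1,
\qquad\mbox{so that}\qquad
w_0=\cdots=w_{r-1}=\frac1r,\quad w_r=0.
\]
At each level $j$ we place a new $\kappa\times N$ matrix $\eta_j$ of independent standard Gaussian variables. For $u=(u_1,\ldots,u_r)\in(\Reals^{\kappa\times\kappa})^r$, define the external field and the perturbed free energy
\begin{equation}
h_u(\sigma)=\sum_{j=1}^r\eta_j\cdot(u_j\sigma),
\qquad
\psi_N(u)=\Psi\bigl(H_N(\sigma)-Nq(R(\sigma,\sigma))+h_u(\sigma)\bigr).
\label{psi}
\end{equation}
Let $\UU$ be the cube of those $u$ for which all entries of all the matrices $ru_j-I$ are at most $1/(2\kappa)$ in absolute value. For $u\in\UU$, the operator norms satisfy $\|u_j\|\leq 2/r$ and $\|u_j^{-1}\|\leq 2r$. The covariances of $h_u$ are then bounded by $LN/r$, so (\ref{compare}), and (\ref{frac}) with $a=1/r$, give
\begin{equation}
\frac{\psi_N(u)}{N}\leq F_N(\nu_N)+\frac Lr.
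\label{psiF}
\end{equation}

Fix $N\geq 1$ and $u\in\UU$. Our task is to bound $\psi_{N+1}(u)-\psi_N(u)$ from below. We let the system of size $N$ choose the parameters of the Parisi functional. Using the average associated with the Hamiltonian in (\ref{psi}), and writing $m_j=\la\sigma\ra_j$, set $\gamma_0=0$ and
\begin{equation}
\gamma_j=\bigl\la R(m_j,m_j)\bigr\ra\ \mbox{ for }1\leq j<r,
\qquad
\gamma_r=\bigl\la R(\sigma,\sigma)\bigr\ra,
\qquad
\lambda=2r^2(D-\gamma_r).
\label{params}
\end{equation}
Since $m_1,\ldots,m_{r-1},\sigma$ is a martingale, $0\leq\gamma_1\leq\cdots\leq\gamma_r$. The endpoint $\gamma_r$ lies in $\DD$, but need not equal $D$.

Write $\rho=(\sigma,\tau)\in\Omega^N\times\Omega$, and let $Z$ and $Y$ be given by (\ref{ZY}) for this sequence $\gamma$. Let $\varphi(t)$ be the interpolation of Lemma \ref{LemInt} on $\Omega^{N+1}$ with $h=h_u(\sigma)$ and
\begin{align*}
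H^0(\rho)&=H_N(\sigma)-Nq(R(\sigma,\sigma))+Z(\tau)-\ell_q(\gamma_r,\tau\tau^T),\\
H^1(\rho)&=H_{N+1}(\rho)-(N+1)q(R(\rho,\rho))+Y,
\end{align*}
where $h_u,H_N,H_{N+1},Z,Y$ are independent. By our choice of $\lambda$,
\[
-\ell_q(\gamma_r,\tau\tau^T)=\lambda\cdot(\tau\tau^T-\gamma_r)-q(\gamma_r)=\lambda\cdot\tau\tau^T-\lambda\cdot D+q(\gamma_r).
\]
Hence (\ref{add}) gives
\begin{align}
\varphi(0)&=\psi_N(u)+\Phi(\lambda,x,\gamma)-\lambda\cdot D+q(\gamma_r),
\label{end0}\\
\varphi(1)&\leq\psi_{N+1}(u)+\Theta(x,\gamma)+L/r.
\label{end1}
\end{align}
In (\ref{end1}) we also used (\ref{compare}) to supply the missing field on $\tau$, whose covariances are bounded by $L/r$.

To estimate the derivative, note that $(N+1)R(\rho,\rho')=NR(\sigma,\sigma')+\tau\tau'^T$. For a polynomial $f$ and bounded $A,B$, Taylor's formula gives
\[
(N+1)f\Bigl(\frac{NA+B}{N+1}\Bigr)-Nf(A)=\ell_f(A,B)+O(1/N).
\]
Taking $f=q$ and $f=\xi$, we find that, up to errors bounded by $K/N$,
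\begin{equation}
\begin{aligned}
\dot U(\rho)&=\ell_q(\gamma_r,\tau\tau^T)-\ell_q\bigl(R(\sigma,\sigma),\tau\tau^T\bigr),\\
\dot C_j(\rho,\rho')&=\ell_\xi\bigl(R(\sigma,\sigma'),\tau\tau'^T\bigr)-\ell_\xi(\gamma_j,\tau\tau'^T).
\end{aligned}
\label{dots}
\end{equation}
Therefore, by (\ref{interp}),
\begin{equation}
|\varphi'(t)|\leq\frac KN+K\bigl\la|R(\sigma,\sigma)-\gamma_r|\bigr\ra+\frac Lr\sum_{j=1}^{r-1}\bigl\la|R(\sigma,\sigma^j)-\gamma_j|\bigr\ra,
\label{deriv}
\end{equation}
where the average is now that of the interpolating Hamiltonian at time $t$. The next section shows that the right-hand side is small.

\section{The external field and concentration of overlaps}\label{SecConc}

We keep $N$, $u$, $\gamma$ and $\lambda$ as above. The field can be written as
\[
h_u=\sum_{j=1}^r u_j\cdot W_j,\qquad W_j=\eta_j\sigma^T,
\]
and we refer to $W=(W_1,\ldots,W_r)$ as its energies. By Lemma \ref{LemDer}, the function $\psi_N$ is convex and $\nabla\psi_N(u)$ is the mean of $W$ in the system (\ref{psi}). We first show that the overlaps concentrate if $W$ does, and then that $W$ concentrates for most $u$.

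Consider either the Hamiltonian in (\ref{psi}) or the interpolating Hamiltonian at some time $t$. In each case write $m_j=\la\sigma\ra_j$ and $M_j=R(m_j,m_j)$. The coefficient of $\eta_j$ in the Hamiltonian is $u_j\sigma$. Applying (\ref{IBP}) with $\phi$ multiplied by the entries of $\sigma$, we get
\begin{equation}
\la\phi\,W_j\ra=Nu_j\Bigl\la\phi\,\Bigl(R(\sigma,\sigma)-\frac1r\sum_{i=j}^{r-1}R(m_i,\sigma)\Bigr)\Bigr\ra
\label{Wj}
\end{equation}
for every bounded $\phi=\phi(g_1,\ldots,g_{j-1},\sigma)$. This identity does not require $u\in\UU$. The sums for $j$ and $j+1$ differ by a single term, which suggests the linear maps
\[
T_j(W)=\frac rN\bigl(u_{j+1}^{-1}W_{j+1}-u_j^{-1}W_j\bigr)\ \mbox{ for }1\leq j<r,
\qquad
T_r(W)=\frac1N\,u_r^{-1}W_r.
\]
For $j<r$, use (\ref{Wj}) at levels $j$ and $j+1$ with the same $\phi=\phi(g_1,\ldots,g_{j-1})$, and note that $\la R(m_j,\sigma)\ra_j=M_j$. For $j=r$, use it with $\phi=\phi(\sigma)$. We obtain
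\begin{equation}
\bigl\la T_j(W)\bigr\ra_{j-1}=\la M_j\ra_{j-1}\ \mbox{ for }1\leq j<r,
\qquad
\bigl\la T_r(W)\,\big|\,\sigma\bigr\ra=R(\sigma,\sigma).
\label{key}
\end{equation}

\begin{lemma}\label{LemOverlap}
For the interpolating Hamiltonian at any time $t$, let $\omega=N^{-1}\la|W-\nabla\psi_N(u)|\ra$. Then
\[
\bigl\la|R(\sigma,\sigma)-\gamma_r|\bigr\ra\leq K\omega
\quad\mbox{and}\quad
\frac1r\sum_{j=1}^{r-1}\bigl\la|R(\sigma,\sigma^j)-\gamma_j|\bigr\ra\leq\frac{L}{\sqrt r}+\frac{K}{\sqrt N}+K\omega.
\]
\end{lemma}
\begin{proof}
Averaging (\ref{key}) in the system (\ref{psi}) and recalling (\ref{params}) shows that $\gamma_j=T_j(\nabla\psi_N(u))$ for $1\leq j\leq r$. In the rest of the proof, all averages, as well as $m_j$ and $M_j$, refer to time $t$. The maps $T_j$ have norm at most $K/N$, so
\begin{equation}
\bigl\la|T_j(W)-\gamma_j|\bigr\ra\leq K\omega,\qquad 1\leq j\leq r.
\label{Tconc}
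\end{equation}
The first claim follows from the case $j=r$, the second identity in (\ref{key}) and Jensen's inequality.

For the second claim, let $d_j=N^{-1/2}\la|m_j-m_{j-1}|\ra$ for $1\leq j\leq r$. The increments of the martingale $(m_j)$ are orthogonal and $|m_j|\leq L\sqrt N$. Hence $\sum_jd_j^2\leq L$ and
\begin{equation}
\frac1r\sum_{j=1}^r d_j\leq\frac{L}{\sqrt r}.
\label{dj}
\end{equation}
Fix $1\leq j<r$. We compare $M_j$ first with $\gamma_j$ and then with $R(\sigma,\sigma^j)$. Since $M_{j-1}$ is a function of $g_1,\ldots,g_{j-1}$,
\[
\bigl\la|M_j-\la M_j\ra_{j-1}|\bigr\ra\leq 2\bigl\la|M_j-M_{j-1}|\bigr\ra\leq Ld_j.
\]
By (\ref{key}), $\la M_j\ra_{j-1}-\gamma_j=\la T_j(W)-\gamma_j\ra_{j-1}$, so (\ref{Tconc}) yields
\begin{equation}
\bigl\la|M_j-\gamma_j|\bigr\ra\leq Ld_j+K\omega.
\label{half1}
\end{equation}

Next, let $B$ be a $\kappa\times N$ matrix. Apply (\ref{pin}) at level $j+1$, with $v$ equal to $(u_{j+1}^{-1})^TB$ on the coordinates of $\eta_{j+1}$ and to zero on the others. This gives
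\[
\bigl\la\bigl(B\cdot(\sigma-m_{j+1})\bigr)^2\bigr\ra_j\leq 4r^4|B|^2.
\]
If $\zeta$ is a fixed $\kappa\times N$ matrix with $|\zeta|\leq L\sqrt N$, then every entry of $R(\sigma-m_{j+1},\zeta)$ has the form $B\cdot(\sigma-m_{j+1})$ with $|B|\leq L/\sqrt N$. Consequently, for all such $\zeta$ and all $g_1,\ldots,g_j$,
\[
\bigl\la|R(\sigma-m_j,\zeta)|\bigr\ra_j\leq\frac{K}{\sqrt N}+\frac{L}{\sqrt N}\bigl\la|m_{j+1}-m_j|\bigr\ra_j.
\]
Now write
\[
R(\sigma,\sigma^j)-M_j=R(\sigma-m_j,\sigma^j)+R(\sigma^j-m_j,m_j)^T.
\]
Given $g_1,\ldots,g_j$, the configurations $\sigma$ and $\sigma^j$ are independent and have the same law. We may therefore apply the last estimate to the two terms, with $\zeta=\sigma^j$ and $\zeta=m_j$, to get
\begin{equation}
\bigl\la|R(\sigma,\sigma^j)-M_j|\bigr\ra\leq\frac{K}{\sqrt N}+Ld_{j+1}.
\label{half2}
\end{equation}
Add (\ref{half1}) and (\ref{half2}), sum over $j$ and use (\ref{dj}).
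\end{proof}

We bound $\omega$ by the second differences of $\psi_N$. Let $s=N^{-1/2}$ and
\[
\Delta_N(u)=\sum_{\mathbf e}\bigl(\psi_N(u+s\mathbf e)+\psi_N(u-s\mathbf e)-2\psi_N(u)\bigr),
\]
where $\mathbf e$ runs over the $r\kappa^2$ coordinate vectors of $(\Reals^{\kappa\times\kappa})^r$. Each term is non-negative by convexity.

\begin{lemma}\label{LemEnergy}
For all $u\in\UU$ and all $t$, we have $\omega\leq K(1+\Delta_N(u))/\sqrt N$. The average of $\Delta_N$ over the cube $\UU$ is at most $K$.
\end{lemma}
\begin{proof}
Let $\varphi(t,u')$ be obtained from $\varphi(t)$ by replacing $h_u$ with $h_{u'}$, while $H^0$ and $H^1$, and thus $\gamma$ and $\lambda$, are kept fixed. By (\ref{dots}), the functions $\dot U$ and $\dot C_j$ are bounded by $K$, so (\ref{compare}) gives $|\varphi(t,u')-\varphi(0,u')|\leq K$ for all $u'$. As in (\ref{end0}), the difference $\varphi(0,u')-\psi_N(u')$ does not depend on $u'$. Fix $\mathbf e$ and let $V=\mathbf e\cdot(W-\nabla\psi_N(u))$. The first inequality in (\ref{convex}), with $j=0$ and $x_0=1/r$, gives
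\begin{align*}
r\log\bigl\la e^{\pm sV/r}\bigr\ra
&\leq\varphi(t,u\pm s\mathbf e)-\varphi(t,u)\mp s\,\mathbf e\cdot\nabla\psi_N(u)\\
&\leq K+\bigl[\psi_N(u\pm s\mathbf e)-\psi_N(u)\mp s\,\mathbf e\cdot\nabla\psi_N(u)\bigr].
\end{align*}
The brackets for the two signs are non-negative by convexity, and their sum is at most $\Delta_N(u)$. So each is at most $\Delta_N(u)$, and by Jensen's inequality
\[
s\bigl\la|V|\bigr\ra\leq r\log\bigl\la e^{sV/r}+e^{-sV/r}\bigr\ra\leq K+\Delta_N(u).
\]
Summing over $\mathbf e$ and dividing by $sN=\sqrt N$ proves the first claim.

By (\ref{Wj}) with $\phi=1$, we have $|\nabla\psi_N|\leq KN$ within distance one of $\UU$. Let $f$ be the restriction of $\psi_N$ to a line in the direction $\mathbf e$ which meets $\UU$ in the interval $[a,b]$. By convexity,
\begin{align*}
\int_a^b\bigl(f(y+s)+f(y-s)-2f(y)\bigr)\,dy
&\leq s\int_a^b\bigl(f'(y+s)-f'(y-s)\bigr)\,dy\\
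&=s\bigl[f(y+s)-f(y-s)\bigr]_{y=a}^{y=b}\leq Ks^2N=K.
\end{align*}
Since $b-a=1/(\kappa r)$, the second claim follows by Fubini's theorem.
\end{proof}

\section{The cavity step, part 2}\label{SecCav2}

Lemmas \ref{LemOverlap} and \ref{LemEnergy} turn (\ref{deriv}) into
\[
|\varphi'(t)|\leq\frac{L}{\sqrt r}+\frac{K}{\sqrt N}\bigl(1+\Delta_N(u)\bigr).
\]
Together with (\ref{end0}) and (\ref{end1}), this gives
\begin{equation}
\psi_{N+1}(u)-\psi_N(u)\geq\Phi(\lambda,x,\gamma)-\lambda\cdot D-\Theta(x,\gamma)+q(\gamma_r)-\frac{L}{\sqrt r}-\frac{K}{\sqrt N}\bigl(1+\Delta_N(u)\bigr).
\label{incr}
\end{equation}
The first three terms on the right would be a value of the Parisi functional if $\gamma$ ended at $D$. The term $q(\gamma_r)$ pays for moving the endpoint.

\begin{lemma}\label{LemEnd}
For every symmetric $\lambda$ and every sequence $0=\gamma_0\leq\cdots\leq\gamma_r$ with $\gamma_r\in\DD$,
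\[
\Phi(\lambda,x,\gamma)-\lambda\cdot D-\Theta(x,\gamma)+q(\gamma_r)\geq\PP(D)-\frac{L}{\sqrt r}.
\]
\end{lemma}
\begin{proof}
We may assume that $\delta=|\gamma_r-D|>0$. Let $B=(D+\delta I)^{1/2}$. Since $\gamma_r\leq B^2$, we can write $\gamma_j=BA_jB$ with $0=A_0\leq\cdots\leq A_r\leq I$. Define
\[
\tilde\gamma_j=D^{1/2}A_jD^{1/2}\ \mbox{ for }j<r,\qquad\tilde\gamma_r=D.
\]
This sequence satisfies (\ref{xgamma}). Since $\|B-D^{1/2}\|\leq\sqrt\delta$ and $\delta\leq L$, we have $|\gamma_j-\tilde\gamma_j|\leq L\sqrt\delta$ for all $j\leq r$. The constant in (\ref{lip}) does not depend on $\lambda$ or $r$, so the left-hand side in the statement is at least
\[
\PP(\lambda,D,r,x,\tilde\gamma)-L\sqrt\delta+r^2\delta^2.
\]
The first term is at least $\PP(D)$. Minimizing the other two over $\delta\geq 0$ bounds their sum from below by $-Lr^{-2/3}\geq-Lr^{-1/2}$.
\end{proof}

By (\ref{incr}) and Lemma \ref{LemEnd}, for all $N\geq 1$ and $u\in\UU$,
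\[
\psi_{N+1}(u)-\psi_N(u)\geq\PP(D)-\frac{L}{\sqrt r}-\frac{K}{\sqrt N}\bigl(1+\Delta_N(u)\bigr).
\]
The parameters $\gamma$ and $\lambda$, which depended on $N$ and $u$, no longer appear. Let $\bar\psi_N$ be the average of $\psi_N$ over $\UU$. By the second part of Lemma \ref{LemEnergy},
\[
\bar\psi_{N+1}-\bar\psi_N\geq\PP(D)-\frac{L}{\sqrt r}-\frac{K}{\sqrt N}.
\]
Summing over $N$ gives $\liminf_N\bar\psi_N/N\geq\PP(D)-L/\sqrt r$, and (\ref{psiF}) then gives (\ref{goal}). This proves Theorem \ref{ThLow} and, together with Lemma \ref{LemUp}, Theorem \ref{ThFE}. \qed

\end{document}
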